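\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[total={7in, 9in},centering]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\title[Berezin regularity of convex domains]{Berezin regularity of convex
domains in $\mathbb{C}^n$ and compactness in the Toeplitz algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bounded domain is BC-regular if every operator in the algebra generated by
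Toeplitz operators with symbols continuous on the closure has a Berezin
transform that is continuous on the closure. We prove that a bounded convex
domain in $\mathbb{C}^2$ is BC-regular if and only if the analytic discs in its
boundary fill out a relatively open set. For convex domains in $\mathbb{C}^n$
we give a necessary condition and a sufficient condition, which coincide for
Reinhardt domains, and we show that it is enough to test single Toeplitz
operators. The same method gives an essential norm formula and the
Axler--Zheng--Su\'arez compactness theorem for the full Toeplitz algebra of
every bounded convex domain. No boundary smoothness is assumed.
\end{abstract}
\maketitle

Much of the behavior of a Toeplitz operator on a Bergman space can be read from
the boundary values of its Berezin transform, so one would like to know when
these boundary values exist. Arazy and Engli\v{s} \cite{AE} showed that the
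Berezin transform preserves $C(\Dc)$ when $\D$ is a strongly pseudoconvex
domain or a Cartan domain. \v{C}u\v{c}kovi\'c and \c{S}ahuto\u{g}lu \cite{CS}
introduced the formally stronger notion of BC-regularity and tied it to
analytic discs. They proved that a bounded convex domain is BC-regular if there
are no discs in its boundary \cite[Theorem 1]{CS}. They also proved that it is
not BC-regular if its boundary is $C^\infty$-smooth, contains a disc, and has a
dense set of strongly pseudoconvex points \cite[Theorem 3]{CS}. Tikaradze
\cite{T} extended the positive result to smooth bounded pseudoconvex domains on
which Hankel operators with continuous symbols are compact. He asked for a
smooth BC-regular domain whose $\dbar$-Neumann operator is not compact.

We show that, on a convex domain, what matters is how the discs fit together.
In $\C^2$ we obtain a complete answer: the domain is BC-regular exactly when
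the union of the discs is open in the boundary. We also obtain a complete
answer for convex Reinhardt domains in every dimension (Theorem
\ref{ThmChar}). Both rest on Theorem \ref{ThmMain}, which applies to all
bounded convex domains and contains the two results of \cite{CS} just quoted.
It also shows that on these domains BC-regularity is equivalent to the property
studied by Arazy and Engli\v{s}. An answer to Tikaradze's question follows.

Our second subject is the essential norm. By theorems of Axler and Zheng
\cite{AZ} and Su\'arez \cite{S}, an operator in the Toeplitz algebra of the
disc or the ball is compact when its Berezin transform vanishes at the
boundary. This is also known on the polydisc \cite{MW}, on bounded symmetric
domains \cite{E,H}, and on smooth strongly pseudoconvex domains \cite{WX}. For
the algebra generated by continuous symbols, \cite[Theorem 4]{CS} and \cite{T}
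compute the essential norm under compactness assumptions which, on a convex
domain, rule out discs in the boundary. Do\u{g}an and \c{S}ahuto\u{g}lu
\cite{DS} allow discs. They treat a single Toeplitz or Hankel operator with a
continuous symbol on a convex Reinhardt domain in $\C^2$. Theorem \ref{ThmEss}
covers the whole Toeplitz algebra, with bounded symbols, on every bounded
convex domain in $\C^n$. The very recent preprint \cite{BIG} studies
compactness and essential norms of Toeplitz operators on domains with bounded
intrinsic geometry, a class that includes the convex ones. We have seen only
excerpts of it and cannot exclude some overlap with Theorem \ref{ThmEss}.

Section \ref{SecResults} contains the definitions and the statements, and
Section \ref{SecProofs} contains the proofs. In Section \ref{SecExamples} we
answer Tikaradze's question and show that the two one-way implications in
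Theorem \ref{ThmMain} cannot be reversed in $\C^3$.

\section{Preliminaries and Results}\label{SecResults}

For a domain $\D\subset\C^n$ we write $A^2(\D)$, $P$ and $K$ for the Bergman
space, projection and kernel, and we put $k_z=K(\cdot,z)/\sqrt{K(z,z)}$. The
domain is added as an index when necessary. The Toeplitz operator with symbol
$\phi\in L^\infty(\D)$ is $T_\phi f=P(\phi f)$. A bounded operator $T$ on
$A^2(\D)$ has Berezin transform $\wt T(z)=\langle Tk_z,k_z\rangle$, and
$\wt\phi$ stands for $\wt T_\phi$. The essential norm $\|T\|_e$ is the distance
from $T$ to the compact operators. Let $\mathscr{T}(\Dc)$ and
$\mathscr{T}(L^\infty(\D))$ be the norm closed algebras generated by the
Toeplitz operators with symbols in $C(\Dc)$ and in $L^\infty(\D)$,
respectively. Following \cite{CS}, a bounded domain $\D$ is
\textit{BC-regular} if $\wt T$ extends continuously to $\Dc$ for every
$T\in\mathscr{T}(\Dc)$.

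Let $\DD$ be the unit disc. A non-trivial analytic disc is the image of a
non-constant holomorphic map defined on $\DD$. We describe the discs in the
boundary of a convex domain as follows.

\begin{definition}
Let $\D\subset\C^n$ be a bounded convex domain and $p\in b\D$. We set
\[L_p=\{v\in\C^n: p+\ep\DD v\subset\Dc\text{ for some }\ep>0\},
\qquad d(p)=\dim_{\C}L_p.\]
The \textit{complex face} $F_p$ is the interior of $(p+L_p)\cap\Dc$ relative to
$p+L_p$.
\end{definition}

By Lemma \ref{LemFaces} below, $L_p$ is a complex subspace, and $d(p)>0$
exactly when $p$ lies on a non-trivial analytic disc in $b\D$. When $d(p)=0$ we
have $F_p=\{p\}$ and we set $A^2(F_p)=\C$.

\begin{theorem}\label{ThmMain}
Let $\D$ be a bounded convex domain in $\C^n$. Consider the following
conditions.
\begin{itemize}
\item[(i)] Every $p\in b\D$ has a neighborhood $U$ such that $L_p\subset L_q$
for all $q\in U\cap b\D$.
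\item[(ii)] $\D$ is BC-regular.
\item[(iii)] $\wt\phi$ extends continuously to $\Dc$ for every
$\phi\in C(\Dc)$.
\item[(iv)] The function $d$ is lower semicontinuous on $b\D$.
\end{itemize}
Then $\mathrm{(i)}\Rightarrow\mathrm{(ii)}\Leftrightarrow\mathrm{(iii)}
\Rightarrow\mathrm{(iv)}$. If \textup{(i)} holds, then for $\phi\in C(\Dc)$ and
$p\in b\D$ the number $\wt\phi(p)$ is the value at $p$ of the Berezin transform
of $\phi|_{F_p}$ on the domain $F_p$.
\end{theorem}

Condition (i) is trivially true if there are no discs in $b\D$. It also holds
for every convex polytope, since there $L_p$ is the intersection of the complex
tangent spaces of the facets through $p$. Condition (iv) fails as soon as one
point of one disc is a limit of boundary points that lie on no disc, such as
strongly pseudoconvex points. So \cite[Theorem 3]{CS} holds without smoothness,
and its density hypothesis is needed at only one point of a disc.

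In two important cases the four conditions coincide.

\begin{theorem}\label{ThmChar}
Let $\D$ be a bounded convex domain in $\C^n$. Assume that $d$ takes no values
other than $0$ and $n-1$, or that only finitely many subspaces occur as $L_p$.
Then conditions \textup{(i)--(iv)} are equivalent. In particular:
\begin{itemize}
\item[(a)] a bounded convex domain in $\C^2$ is BC-regular if and only if the
union of the non-trivial analytic discs in its boundary is relatively open in
the boundary;
\item[(b)] a bounded convex Reinhardt domain in $\C^n$ is BC-regular if and
only if $d$ is lower semicontinuous.
\end{itemize}
\end{theorem}

For general convex domains in dimension $n\geq3$ we do not obtain a purely
geometric characterization. Example \ref{ExCone} shows that such a
characterization must involve more than the continuity of the complex faces.

All of our proofs use affine rescaling, in the spirit of Frankel \cite{F}. For
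convex domains $D_j$ and $D$ we write $D_j\to D$ if each compact subset of $D$
is contained in $D_j$ for large $j$, and each compact subset of
$\C^n\setminus\overline D$ is disjoint from $D_j$ for large $j$. Square
integrable functions on a domain are extended by zero. In this way Bergman
projections act on $L^2(\C^n)$, and we identify an operator $T$ on $A^2(\D)$
with $TP$. The linear part of an affine map $\tau$ is denoted by $\tau'$.

\begin{definition}
Let $\D\subset\C^n$ be a bounded convex domain and $p\in b\D$. Let $\tau_j$ be
invertible complex affine maps of $\C^n$ that converge to an affine map $\pi$
with $\pi(0)=p$. Suppose that $D_j=\tau_j^{-1}(\D)\to D$, where $D$ is a convex
domain that contains $0$ and contains no complex line. We call $(D,\pi)$ a
\textit{model at $p$} with \textit{base points} $\tau_j(0)$.

Let $U_jf=(\det\tau_j')f\circ\tau_j$, a unitary operator on $L^2(\C^n)$. A
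\textit{limit operator} of a bounded operator $T$ on $A^2(\D)$ is a limit of
$U_jTU_j^*$ in the weak operator topology, for some such sequence $\{\tau_j\}$
at some boundary point.
\end{definition}

Limit operators act on $A^2(D)$. For $\phi\in C(\Dc)$ the limit operators of
$T_\phi$ are the Toeplitz operators $T_{\phi\circ\pi}$ on the models (Lemma
\ref{LemModels}).

\begin{theorem}\label{ThmEss}
Let $\D$ be a bounded convex domain in $\C^n$ and
$T\in\mathscr{T}(L^\infty(\D))$. Then
\[\|T\|_e=\sup\{\|S\|:S\text{ is a limit operator of }T\}.\]
Moreover, $T$ is compact if and only if $\wt T(z)\to0$ as $z\to b\D$.
\end{theorem}

The next corollary identifies the convex domains on which a formula like that
of \cite[Theorem 4]{CS} holds. It also gives a substitute for that formula,
valid in particular on all BC-regular convex domains in $\C^2$.

\begin{corollary}\label{CorEss}
Let $\D$ be a bounded convex domain in $\C^n$.
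\begin{itemize}
\item[(a)] The equality $\|T\|_e=\limsup_{z\to b\D}|\wt T(z)|$ holds for all
$T\in\mathscr{T}(\Dc)$ if and only if $b\D$ contains no non-trivial analytic
disc.
\item[(b)] If \textup{(i)} holds and $\phi\in C(\Dc)$, then
$\|T_\phi\|_e=\sup_{p\in b\D}\|T_{\phi|_{F_p}}\|$, where $T_{\phi|_{F_p}}$ acts
on $A^2(F_p)$.
\end{itemize}
\end{corollary}

\section{Proofs of Theorems}\label{SecProofs}

Throughout this section $\D$ is a bounded convex domain in $\C^n$. A
\textit{supporting functional} at $p\in b\D$ is a complex linear form $\ell$
with $\re\ell<\re\ell(p)$ on $\D$. We begin with some elementary facts. Part
(c) goes back to Thorp and Whitley \cite{TW}; see also \cite{FS}.

\begin{lemma}\label{LemFaces}
Let $p\in b\D$.
\begin{itemize}
\item[(a)] $L_p$ is a complex subspace on which every supporting functional at
$p$ vanishes. Moreover, $(p+L_p)\cap\D=\emptyset$ and $p\in F_p\subset b\D$.
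\item[(b)] $L_x=L_p$ for $x\in F_p$, and $L_x\subsetneq L_p$ for
$x\in\overline{F_p}\setminus F_p$.
\item[(c)] $d(p)>0$ if and only if $p$ lies on a non-trivial analytic disc in
$b\D$.
\end{itemize}
\end{lemma}
\begin{proof}
Taking convex hulls of discs centered at $p$ shows that $L_p$ is a subspace and
that $p\in F_p$. If $\ell$ is a supporting functional and $v\in L_p$, then
$\re(\lambda\ell(v))\leq0$ for all small $\lambda\in\C$, so $\ell(v)=0$. This
gives (a).

Let $x\in\overline{F_p}$. Then $p=tx+(1-t)y$ for some $y\in F_p$ and $0<t<1$,
so $x+\DD v\subset\Dc$ implies $p+t\DD v\subset\Dc$. Thus $L_x\subset L_p$. If
$x\in F_p$ the reverse inclusion is clear. Conversely, if $L_x=L_p$ then
$x\in F_x=F_p$. This gives (b).

If $d(p)>0$, then $F_p$ contains a disc through $p$. Conversely, let
$f:\DD\to b\D$ be holomorphic and non-constant with $p$ in its image. We may
assume that $f(0)=p$. Let $c_m\neq0$, with $m\geq1$, be a Taylor coefficient of
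$f$. For $\lambda\in\DD$ convexity gives
\[p+2^{-m-1}\lambda c_m=\frac1{2\pi}\int_0^{2\pi}f(e^{it}/2)
\big(1+\re(\lambda e^{-imt})\big)\,dt\in\Dc.\]
Hence $c_m\in L_p$.
\end{proof}

We write $\|v\|$ for the Euclidean length of $v\in\C^n$ and $|v|_z$ for its
length in the Bergman metric $i\partial\dbar\log K(z,z)$. The dual norm on
forms is also written $|\cdot|_z$. The following estimates are essentially
known (see \cite{F,NP,Z}). We include a proof because we need constants that do
not depend on the domain.

\begin{lemma}\label{LemMetric}
There is a constant $C_0$, depending only on $n$, with the following
properties.
\begin{itemize}
\item[(a)] Let $z\in\D$. If $|v|_z\leq1/C_0$, then $z+v\in\D$. If
$z+\DD v\subset\D$, then $|v|_z\leq C_0$.
\item[(b)] Let $z\in\D$ and let $A$ be a linear map with $|Au|_z=\|u\|$ for all
$u$. Then the derivatives of orders $1,2,3$ of $u\mapsto\log K(z+Au,z+Au)$ at
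$0$ are bounded by $C_0$.
\item[(c)] $\|h-Ph\|^2\leq C_0\int_\D|\dbar h|_z^2\,dV(z)$ for all
$h\in L^2(\D)\cap C^\infty(\D)$.
\end{itemize}
\end{lemma}
\begin{proof}
Statements (a) and (b) are invariant under invertible complex affine maps, so
let $z=0$. The complex linear forms $\ell$ with $\re\ell\leq1$ on $\D$ form a
compact set with non-empty interior. Choose $n$ of them whose determinant has
maximal modulus, and use them as coordinates. By Cramer's rule every form in
the set then has coefficients of modulus at most $1$. The separation theorem
gives
\[O=\Big\{\sum|z_k|<1\Big\}\subset\D\subset
H=\{\re z_k<1\text{ for all }k\}.\]
Hence $K(0,0)\geq K_H(0,0)>0$, and $|K(z,w)|^2\leq K_O(z,z)K_O(w,w)$ on
$O\times O$. By the Cauchy estimates, the derivatives of orders $1,2,3$ of
$\log K(z,z)$ at $0$ are bounded in terms of $n$. The formula
\[|v|_0^2=K(0,0)^{-1}\sup\{|df(0)v|^2:f\in A^2(\D),\ f(0)=0,\ \|f\|\leq1\}\]
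shows that $|v|_0^2\geq K_H(0,0)K_O(0,0)^{-1}|v|_{H,0}^2$. So $|v|_0$ and
$\|v\|$ are comparable with constants depending only on $n$. Now (a) and (b)
follow.

For (c) we use the Donnelly--Fefferman estimate \cite{DF} in the form given in
\cite{B}. It says the following. Let $\psi$ be a smooth strictly
plurisubharmonic function on a pseudoconvex domain with
$i\partial\psi\wedge\dbar\psi\leq i\partial\dbar\psi$, and let $\alpha$ be a
smooth $\dbar$-closed $(0,1)$-form. Then $\dbar g=\alpha$ has a solution with
$\int|g|^2\leq C\int|\alpha|^2_{i\partial\dbar\psi}$, where $C$ is an absolute
constant. By (b) this applies to $\psi=c\log K(z,z)$ for some $c=c(n)>0$. Take
$\alpha=\dbar h$. If the integral in (c) is finite, then $h-g\in A^2(\D)$, so
$\|h-Ph\|\leq\|g\|$.
\end{proof}

Next we prove a convergence theorem of Ramadanov type in which the limit domain
may be unbounded. See \cite{GS} for related results on Berezin transforms. We
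write $1_E$ both for the indicator function of $E$ and for multiplication by
it.

\begin{lemma}\label{LemProj}
Let $D_j$ be bounded convex domains with $D_j\to D$, where $D$ is a convex
domain that contains $0$ and contains no complex line. Put $P_j=P_{D_j}$.
\begin{itemize}
\item[(a)] For large $j$, the Bergman metrics of $D_j$ at $0$ are uniformly
comparable to the Euclidean norm.
\item[(b)] $P_j\to P_D$ strongly on $L^2(\C^n)$.
\item[(c)] $k_u^{D_j}\to k_u^D$ in $L^2(\C^n)$ for every $u\in D$. If
$E\subset D$ is compact, then $P_j1_E$ converges in norm to the compact
operator $P_D1_E$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $B(0,2r)\subset D_j$ for all $j$. There is an $M$ such that
$\DD v\subset D_j$ implies $\|v\|\leq M$. Otherwise a complex line through $0$
would lie in $\overline D$, and hence in $D$. Together with Lemma
\ref{LemMetric}(a) this proves (a).

If $u\neq0$ and $u+\DD v\subset D_j$, then taking convex combinations with the
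point $-ru/\|u\|$ gives $r(r+\|u\|)^{-1}\DD v\subset D_j$. So
$\|v\|\leq M(1+\|u\|/r)$. By Lemma \ref{LemMetric}(a) and duality, there is an
$M'$ independent of $j$ such that
\begin{equation}\label{EqGrowth}
|\alpha|_{D_j,u}\leq M'(1+\|u\|)\|\alpha\|
\end{equation}
for all $u\in D_j$ and all $(0,1)$-covectors $\alpha$.

Let $f\in A^2(D)$, $0<t<1$ and $R\geq1$. The function $f_t(u)=f(tu)$ is
holomorphic on $t^{-1}D\supset\overline D$. Choose
$\psi_R\in C_0^\infty(B(0,2R))$ with $0\leq\psi_R\leq1$, $\psi_R=1$ on $B(0,R)$
and $\|\nabla\psi_R\|\leq2/R$. Put $h=\psi_Rf_t$. For large $j$ we have
$D_j\cap\overline{B(0,2R)}\subset t^{-1}D$, so $h$ is smooth on $D_j$. Lemma
\ref{LemMetric}(c) and \eqref{EqGrowth} give
\[\|1_{D_j}h-P_jh\|\leq C\|f_t\|_{L^2(\{\|u\|\geq R\})},\]
with $C$ independent of $j,t,R$. Since $bD$ has measure zero,
$1_{D_j}h\to1_Dh$ in $L^2$. Therefore
\[\limsup_j\|f-P_jf\|\leq\limsup_j\|f-P_jh\|
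\leq\|f-1_Dh\|+C\|f_t\|_{L^2(\{\|u\|\geq R\})}.\]
Letting $R\to\infty$ and then $t\to1$ shows that $P_jf\to f$.

Now let $f\in L^2(\C^n)$ be orthogonal to $A^2(D)$. Every weak cluster point of
$\{P_jf\}$ is holomorphic on $D$ and vanishes outside $\overline D$, so it
belongs to $A^2(D)$. Hence $\|P_jf\|^2=\langle P_jf,f\rangle\to0$. This proves
(b).

For $u\in E$ let $\beta_u$ be the indicator function of $B(u,\delta)$ divided
by the volume of this ball, where $\delta>0$ is small and fixed. By the mean
value property, $K_D(\cdot,u)=P_D\beta_u$, and $K_{D_j}(\cdot,u)=P_j\beta_u$
for large $j$. The set $\{\beta_u:u\in E\}$ is compact in $L^2$. So (b) gives
$K_{D_j}(\cdot,u)\to K_D(\cdot,u)$ in $L^2$, uniformly for $u\in E$. It follows
that $P_j1_E\to P_D1_E$ in the Hilbert--Schmidt norm. Finally, $K_D(u,u)>0$.
Indeed, $D$ contains no complex line, so its supporting functionals span the
dual space, and in suitable coordinates $D$ lies in a product of half-planes.
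This proves (c).
\end{proof}

\begin{lemma}\label{LemModels}
Let $p\in b\D$.
\begin{itemize}
\item[(a)] Every sequence in $\D$ that tends to $p$ has a subsequence which is
the sequence of base points of a model at $p$.
\item[(b)] Every model $(D,\pi)$ at $p$ satisfies $\pi'(\C^n)\subset L_p$ and
$\pi(D)\subset b\D$. At least one of them satisfies $\pi'(\C^n)=L_p$.
\item[(c)] If $U_jTU_j^*\to S$ in the weak operator topology, then
$S=P_DSP_D$ and
\begin{equation}\label{EqLimit}
\wt S(u)=\lim_{j\to\infty}\wt T(\tau_j(u)),\qquad u\in D.
\end{equation}
\item[(d)] If $T\in\mathscr{T}(\Dc)$, then $U_jTU_j^*$ converges strongly to an
operator $T^\pi$. The map $T\mapsto T^\pi$ is a contractive homomorphism that
sends $T_\phi$ to the Toeplitz operator $T_{\phi\circ\pi}$ on $A^2(D)$.
\end{itemize}
\end{lemma}
\begin{proof}
Given $z_j\to p$, put $\tau_j(u)=z_j+A_ju$, where $|A_ju|_{z_j}=\|u\|$. By
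Lemma \ref{LemMetric}(a), $D_j$ contains $B(0,1/C_0)$ and contains no disc
$\DD v$ with $\|v\|>C_0$. The maps $A_j$ are bounded because $\D$ is bounded.
The Minkowski functionals of the $D_j$ are $C_0$-Lipschitz. Along a subsequence
the $\tau_j$ converge, and the Minkowski functionals converge locally uniformly
to a sublinear function $m$. Then $D_j\to D=\{m<1\}$. If $D$ contained a
complex line, it would contain the parallel line through $0$, and the $D_j$
would contain arbitrarily large discs centered at $0$. This proves (a).

For any model we have $\pi(D)\subset\Dc$, and $D$ is a neighborhood of $0$.
Hence $\pi'(\C^n)\subset L_p$, and $\pi(D)\subset b\D$ by Lemma
\ref{LemFaces}(a). Now apply the construction above to
$z_j=(1-1/j)p+z_0/j$, where $z_0\in\D$ and $j\geq2$. If $p+\DD v\subset\Dc$,
then $z_j+\frac12\DD v\subset\D$, so $\|A_j^{-1}v\|=|v|_{z_j}\leq2C_0$. Any
cluster point $u$ of $\{A_j^{-1}v\}$ satisfies $\pi'u=v$. This proves (b).

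We have $U_jPU_j^*=P_j$, and $U_jk^\D_{\tau_j(u)}$ is a unimodular multiple of
$k_u^{D_j}$. So (c) follows from Lemma \ref{LemProj}. For (d), extend
$\phi\in C(\Dc)$ to a bounded continuous function on $\C^n$, and let $M_\phi$
denote multiplication by $\phi$. Then
\[U_jT_\phi U_j^*=P_jM_{\phi\circ\tau_j}P_j\to P_DM_{\phi\circ\pi}P_D\]
strongly. Strong convergence of these bounded sequences passes to sums, to
products, and to norm limits of the operators $T$.
\end{proof}

We can now prove the first theorem. The use of second moments in the proof of
(iii)$\Rightarrow$(iv) is related to the use of $\wt{|f|^2}-|f|^2$ in \cite{T}.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The implication (ii)$\Rightarrow$(iii) is trivial. For the others, recall that
a continuous function on $\D$ extends continuously to $\Dc$ as soon as it has a
limit at every boundary point.

\smallskip
(i)$\Rightarrow$(iii). Let $\phi\in C(\Dc)$, and let $z_j\in\D$ tend to
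$p\in b\D$. It is enough to show that a subsequence of $\wt\phi(z_j)$ converges
to the value stated in the theorem. If $d(p)=0$, then $\pi\equiv p$ in every
model at $p$, and the claim follows from Lemma \ref{LemModels}.

Let $m=d(p)\geq1$. We may assume that $p=0$, $L_p=\C^m\times\{0\}$ and
$F_p=F\times\{0\}$. Let $\D'$ be the projection of $\D$ to $\C^{n-m}$, so that
$\D+L_p=\C^m\times\D'$ and $0\in b\D'$. We claim that
\begin{equation}\label{EqCylinder}
\D\cap N=(\C^m\times\D')\cap N\quad\text{for some open set }N\supset F_p.
\end{equation}
Let $x\in F_p$, and let $y\notin\D$ be close to $x$. The point $q$ of $\Dc$
nearest to $y$ lies in $b\D$ and satisfies $\|q-x\|\leq2\|y-x\|$. There is a
supporting functional $\ell$ at $q$ with $\re\ell(y)\geq\re\ell(q)$. By (i) at
the point $x$ and Lemma \ref{LemFaces}, $\ell$ vanishes on
$L_q\supset L_x=L_p$. Hence $y\notin\D+L_p$, which proves \eqref{EqCylinder}.

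If $\DD v\subset\overline{\D'}$ and $v$ is small, then \eqref{EqCylinder} gives
$(0,v)\in L_p$, so $v=0$. Write $z_j=(\zeta_j,w_j)$ and apply Lemma
\ref{LemModels} to $\D'$. After passing to a subsequence, we get invertible
affine maps $\sigma_j$ of $\C^{n-m}$ that converge to the zero map and satisfy
$\sigma_j(0)=w_j$ and $\sigma_j^{-1}(\D')\to D'$. Here $D'$ contains $0$ and
contains no complex line. Put
\[\tau_j(\zeta,u)=(\zeta_j+\zeta,\sigma_j(u)),\qquad\pi(\zeta,u)=(\zeta,0).\]
We check that $\tau_j^{-1}(\D)\to F\times D'$. For large $j$, a given compact
subset of $F\times D'$ is mapped by $\tau_j$ into $(\C^m\times\D')\cap N$, and
hence into $\D$. If $\zeta\notin\overline F$, then $(\zeta,0)\notin\Dc$, so a
neighborhood of $(\zeta,u)$ is eventually mapped outside $\D$. If
$u\notin\overline{D'}$, then a neighborhood of $(\zeta,u)$ is eventually mapped
outside $\C^m\times\D'$.

Thus $(F\times D',\pi)$ is a model with base points $z_j$. On
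$A^2(F\times D')=A^2(F)\otimes A^2(D')$ we have
\begin{equation}\label{EqTensor}
T_{\phi\circ\pi}=T_{\phi|_{F_p}}\otimes I.
\end{equation}
By \eqref{EqLimit}, $\wt\phi(z_j)$ converges to the stated value.

\smallskip
(iii)$\Rightarrow$(iv). Assume (iii), and let $(D,\pi)$ be a model at $p$. By
\eqref{EqLimit},
\begin{equation}\label{EqPull}
\wt T_{\phi\circ\pi}=\wt\phi\circ\pi\quad\text{on }D,\qquad\phi\in C(\Dc).
\end{equation}
Write $k_0=k_0^D$, and let $\mu_p$ be the image of the measure $|k_0|^2dV$
under $\pi$. By \eqref{EqPull} we have $\int\phi\,d\mu_p=\wt\phi(p)$, so
$\mu_p$ does not depend on the model. The set $Y=\pi(D)$ is convex and
relatively open in $\pi(\C^n)$, and its closure is the support of $\mu_p$. So
$Y$ does not depend on the model either, and $\dim_\C Y=d(p)$ by Lemma
\ref{LemModels}(b). The Hermitian form
\[\ell\mapsto\int|\ell(z-p)|^2\,d\mu_p(z)\]
on the dual space of $\C^n$ therefore has rank $d(p)$. By (iii) its
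coefficients are continuous in $p\in b\D$. Since rank is lower semicontinuous,
(iv) follows.

\smallskip
(iii)$\Rightarrow$(ii). We keep the notation of the last step. The map
$Jh=(h\circ\pi)k_0$ is an isometry from $L^2(\mu_p)$ into $L^2(D)$. We claim
that for each $\phi\in C(\Dc)$ there is an $h\in L^2(\mu_p)$, the same for all
models at $p$, such that
\begin{equation}\label{EqClaim}
P_DJ\phi=Jh.
\end{equation}
This is clear if $d(p)=0$, so let $d(p)\geq1$. Put $S=T_{\phi\circ\pi}$ and
$g=Sk_0/k_0$. The function $g$ is holomorphic on the connected open set
$D^*=\{u\in D:k_0(u)\neq0\}$. Near the origin the function
\[R(u,u')=\frac{\langle SK_D(\cdot,u'),K_D(\cdot,u)\rangle}{K_D(u,u')}\]
is holomorphic in $(u,\overline{u'})$. It satisfies $R(u,0)=g(u)$ and, by
\eqref{EqPull}, $R(u,u)=\wt\phi(\pi(u))$. So the Taylor series of $g$ at $0$
consists of the purely holomorphic terms in that of $\wt\phi\circ\pi$.
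Composing with an affine right inverse of $\pi$ that sends $p$ to $0$ shows
that $\wt\phi|_Y$ is real analytic near $p$. Let $h_0$ be the sum of the purely
holomorphic terms in its Taylor series at $p$. The germ $h_0$ does not depend
on the model, and $g=h_0\circ\pi$ near $0$.

It follows that the derivatives of $g$ along $\ker\pi'$ vanish on all of $D^*$.
Each non-empty fiber of $\pi|_{D^*}$ is a convex domain with a proper analytic
subset removed, so it is connected. Hence $g=h\circ\pi$, where $h$ is
holomorphic on $\pi(D^*)$ and equals $h_0$ near $p$. The set
$Y\setminus\pi(D^*)$ consists of the points over which $k_0$ vanishes on the
whole fiber. In affine coordinates in which $\pi(\zeta,w)=\zeta$, it is locally
the common zero set of the functions $k_0(\cdot,w)$, with $w$ in a small ball.
So it is an analytic subset of $Y$ that does not contain $p$, and it is
$\mu_p$-null. Thus \eqref{EqClaim} holds. For two models at $p$, the two
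functions $h$ are holomorphic on the connected complement of the union of two
such analytic sets, and they agree near $p$. So they agree $\mu_p$-almost
everywhere. The claim is proved.

Continuous functions are dense in $L^2(\mu_p)$. So the claim shows that the
operator $\Pi=J^*P_DJ$ does not depend on the model and that $P_DJ=J\Pi$. We
also have $M_{\phi\circ\pi}J=JM_\phi$ and $J1=k_0$. For
$T=T_{\phi_1}\cdots T_{\phi_l}$ with $\phi_k\in C(\Dc)$ we obtain
\[\wt{T^\pi}(0)=\langle\Pi M_{\phi_1}\cdots\Pi M_{\phi_l}1,1
\rangle_{L^2(\mu_p)}.\]
By linearity and continuity, $\wt{T^\pi}(0)$ is the same for all models at $p$,
for every $T\in\mathscr{T}(\Dc)$. By Lemma \ref{LemModels}(a) and
\eqref{EqLimit}, $\wt T$ has a limit at $p$. Hence $\D$ is BC-regular.
\end{proof}

\begin{remark}
The obstruction in Theorem \ref{ThmMain} does not extend to all pseudoconvex
domains. Wang, Yuan and Zhang \cite{WYZ} construct a smooth bounded
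pseudoconvex domain in $\C^3$ with a disc in the boundary and a compact
$\dbar$-Neumann operator. Its strongly pseudoconvex points are dense in the
boundary by \cite[Corollary 1]{SS}, and yet it is BC-regular by \cite{T}.
\end{remark}

What remains of Theorem \ref{ThmChar} is convex geometry.

\begin{proof}[Proof of Theorem \ref{ThmChar}]
We assume (iv) and prove (i) at a given point $p\in b\D$. There is nothing to
prove if $d(p)=0$.

Suppose that $d(p)=n-1\geq1$. Choose affine coordinates
$(\zeta,w)\in\C^{n-1}\times\C$ such that $p=0$, $L_p=\{w=0\}$ and
$(0,1)\in\D$. We have $d\leq n-1$ everywhere by Lemma \ref{LemFaces}(a). So
(iv) gives an $r>0$ such that $d=n-1$ on $b\D\cap B(0,2r)$. For
$q\in b\D\cap B(0,r)$, Lemma \ref{LemFaces}(b) shows that
$\overline{F_q}\setminus F_q$ does not meet $B(0,2r)$. Hence
\begin{equation}\label{EqUniform}
q+v\in F_q\quad\text{whenever }v\in L_q\text{ and }\|v\|<r.
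\end{equation}
In particular, every limit of unit vectors of $L_q$ as $q\to0$ belongs to
$L_p$. So for $q$ near $0$ we have $L_q=\{w=a_q\zeta\}$, where $a_q$ is a
linear form on $\C^{n-1}$ and $a_q\to0$ as $q\to0$.

The slice $\D_0=\{w:(0,w)\in\D\}$ is a bounded convex planar domain, and
$b\in b\D_0$ if and only if $(0,b)\in b\D$. Let $\Gamma$ be a small open arc of
$b\D_0$ around $0$ on which $a(b)=a_{(0,b)}$ is defined and has norm at most
$1$. For $b\in\Gamma$, choose a supporting functional at $(0,b)$. It vanishes
on $L_{(0,b)}$, so there is a unimodular number $\nu(b)$ with
\[\re\big[\overline{\nu(b)}\,(w-a(b)\zeta-b)\big]\leq0\quad\text{on }\Dc.\]
Note that $\nu(b)$ is an outer normal to $\D_0$ at $b$. By \eqref{EqUniform} we
may insert the points $(\zeta,b'+a(b')\zeta)$, where $b'\in\Gamma$ and
$\|\zeta\|<r/2$. Taking the supremum over $\zeta$ gives
\[\frac r2\|a(b)-a(b')\|\leq\re\big[\overline{\nu(b)}\,(b-b')\big].\]
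Adding the same inequality with $b$ and $b'$ interchanged, we get
\[r\|a(b)-a(b')\|\leq|\nu(b)-\nu(b')|\,|b-b'|.\]
Let $0=b_0,b_1,\ldots,b_l=b$ be consecutive points on $\Gamma$. The normal to a
convex curve turns monotonically, so $\sum_k|\nu(b_k)-\nu(b_{k-1})|\leq2\pi$.
Therefore $r\|a(b)\|\leq2\pi\max_k|b_k-b_{k-1}|$. Refining the subdivision
shows that $a=0$ on $\Gamma$.

If $q=(\zeta,w)\in b\D$ is close to $0$, then by \eqref{EqUniform} the face
$F_q$ contains the point $(0,b)$ with $b=w-a_q\zeta\in\Gamma$. By Lemma
\ref{LemFaces}(b), $L_q=L_{(0,b)}=L_p$. So (i) holds at $p$. This settles the
first case of the theorem.

Suppose next that only finitely many subspaces occur and that (i) fails at $p$.
Then there are a subspace $L\not\supset L_p$ and boundary points $q_j\to p$
with $L_{q_j}=L$ for all $j$. Choose such an $L$ of the smallest possible
dimension. We claim that $L\subset L_p$, and we may assume that $L\neq\{0\}$.
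The distance from $q_j$ to $\overline{F_{q_j}}\setminus F_{q_j}$ is bounded
below. Otherwise Lemma \ref{LemFaces}(b) and finiteness would give a proper
subspace of $L$ with the same properties as $L$. Letting $j\to\infty$ now
proves the claim. Thus $d(q_j)=\dim L<d(p)$, which contradicts (iv).

For $n=2$ the function $d$ takes only the values $0$ and $1$. It is lower
semicontinuous exactly when $\{d=1\}$ is open in $b\D$, so (a) follows from
Lemma \ref{LemFaces}(c).

For (b) it is enough to show that each $L_p$ is spanned by standard basis
vectors $e_k$. Let $p+\overline\DD v\subset\Dc$ and put
$r_k=\frac1{2\pi}\int_0^{2\pi}|p_k+e^{it}v_k|\,dt$. Since $\Dc$ is convex and
Reinhardt, it contains $(r_1,\ldots,r_n)$ and hence the closed polydisc with
these radii. We have $r_k\geq|p_k|$, with strict inequality when $v_k\neq0$.
Hence $e_k\in L_p$ whenever $v_k\neq0$, as required.
\end{proof}

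We turn to the essential norm. Limit operators on Bergman spaces were used in
\cite{S,MW,H}, where they are built from automorphisms of the domain.
Localization by slowly varying partitions of unity is also a known device, tied
to property A in coarse geometry; see \cite{SW,HS}. A convex domain may have no
non-trivial automorphisms, so we build the partition of unity by mapping the
domain into an amenable group.

Let $G$ be the group of affine maps $u\mapsto a+Au$ of $\C^n$ in which $A$ is
upper triangular with positive diagonal. Let $ds$ be a left Haar measure on
$G$, and let $\lambda(t)\eta(s)=\eta(t^{-1}s)$ be the left regular
representation on $L^2(G)$. By the Cholesky factorization, for each $z\in\D$
there is a unique $\gamma_z\in G$ such that
\[\gamma_z(0)=z\quad\text{and}\quad|\gamma_z'u|_z=\|u\|\text{ for all }u,\]
and $\gamma_z$ depends smoothly on $z$.

\begin{lemma}\label{LemPartition}
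For every $\ep>0$ there is a real function $\eta\in C_0^\infty(G)$ such that
the functions $\chi_s(z)=\eta(\gamma_z^{-1}s)$ satisfy
\[\int_G\chi_s(z)^2\,ds=1\quad\text{and}\quad
\int_G|\dbar\chi_s(z)|_z^2\,ds\leq\ep^2\qquad\text{for all }z\in\D.\]
\end{lemma}
\begin{proof}
Fix a norm on the Lie algebra of $G$ and a function $\rho\in C_0^\infty(G)$
with $\rho\geq0$ and $\int\rho=1$. The group $G$ is solvable and therefore
amenable. The Hulanicki--Reiter theorem \cite[Appendix G]{BHV} then says that
for each $\delta>0$ and each compact set in $G$ there is a unit vector
$\eta_0\in L^2(G)$ with $\|\lambda(t)\eta_0-\eta_0\|<\delta$ for all $t$ in
that set. We apply this to the support of $\rho$, with $\delta<1/2$. After
approximating and taking absolute values, we may assume that $\eta_0$ is real,
continuous and compactly supported.

The function $\eta_1=\int\rho(t)\lambda(t)\eta_0\,dt$ lies in $C_0^\infty(G)$,
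and $\|\eta_1\|\geq1/2$. For $X$ in the Lie algebra, the function
$d\lambda(X)\rho$ has integral zero. Hence
\[d\lambda(X)\eta_1=\int_G(d\lambda(X)\rho)(t)\,
(\lambda(t)\eta_0-\eta_0)\,dt.\]
So $\eta=\eta_1/\|\eta_1\|$ satisfies $\|d\lambda(X)\eta\|\leq C\delta\|X\|$,
with $C$ independent of $\delta$.

As a function of $s$, $\chi_s(z)$ is the unit vector $\lambda(\gamma_z)\eta$.
Its real derivative at $z$ in the direction $v$ is
$\lambda(\gamma_z)d\lambda(X)\eta$, where
$X=\frac{d}{dt}\big|_{t=0}\gamma_z^{-1}\gamma_{z+tv}$. We claim that
$\|X\|\leq C|v|_z$, with $C$ independent of $z$. By uniqueness,
$\gamma^{s(\D)}_{s(w)}=s\gamma^\D_w$ for $s\in G$ and $w\in\D$. So we may
replace $\D$ by $\gamma_z^{-1}(\D)$ and assume that $z=0$ and that $\gamma_0$
is the identity. The matrix $\gamma_w'$ is a fixed smooth function of the
complex Hessian of $\log K(w,w)$. At $w=0$ this Hessian is the identity, and
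its first derivatives are bounded by Lemma \ref{LemMetric}(b). This proves the
claim. Summing over a real orthonormal basis for $|\cdot|_z$ and taking
$\delta$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEss}]
Let $S$ be a limit operator of $T$. By Lemma \ref{LemModels}(b) the map $\pi'$
is singular, so $\det\tau_j'\to0$. For $f,h\in C_0^\infty(\C^n)$ we have
$|\langle U_jh,f\rangle|\leq|\det\tau_j'|\,\|h\|_{L^\infty}\|f\|_{L^1}$. Hence
$U_j^*f\to0$ weakly for every $f\in L^2(\C^n)$. If $Q$ is a compact operator on
$A^2(\D)$, it follows that $U_jQU_j^*\to0$ strongly, and so
$\|S\|\leq\|T-Q\|$. Thus $\|S\|\leq\|T\|_e$.

For the reverse inequality we first localize $T$. Given $\ep>0$, take $\chi_s$
from Lemma \ref{LemPartition} and define an isometry
\[V:L^2(\D)\to L^2(G;L^2(\D)),\qquad(Vf)_s=\chi_sf.\]
For an operator $B$ on $L^2(\D)$, let $\widehat B$ act on $L^2(G;L^2(\D))$ by
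$(\widehat Bf)_s=Bf_s$. For $f\in A^2(\D)$, Lemma \ref{LemMetric}(c) gives
\[\|(I-\widehat P)Vf\|^2\leq C_0\int_G\int_\D|f|^2|\dbar\chi_s|_z^2\,dV\,ds
\leq C_0\ep^2\|f\|^2.\]
Now let $f=(f_s)\in L^2(G;A^2(\D))$. Then $V^*f=\int\chi_sf_s\,ds$ is smooth on
$\D$, because locally in $z$ the integral extends over a compact subset of $G$.
By the Cauchy--Schwarz inequality,
\[|\dbar V^*f|_z^2=\Big|\int_Gf_s\,\dbar\chi_s\,ds\Big|_z^2
\leq\ep^2\int_G|f_s(z)|^2\,ds.\]
So $\|(I-P)V^*\widehat P\|\leq\sqrt{C_0}\,\ep$, again by Lemma
\ref{LemMetric}(c). Since
\[\widehat PV-VP=\widehat PV(I-P)-(I-\widehat P)VP,\]
we get $\|\widehat PV-VP\|\leq2\sqrt{C_0}\,\ep$.

The operators $B$ for which $\|\widehat BV-VB\|\to0$ as $\ep\to0$ form a norm
closed algebra. This algebra contains $P$ and all bounded multiplication
operators, so it contains $T$. Given $\delta>0$, we can therefore fix $\ep$
such that $\|T-V^*\widehat TV\|\leq\delta$.

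Let $E_s=\{z\in\D:\chi_s(z)\neq0\}$, and let $X_j$ be the set of points of $\D$
at distance at least $1/j$ from $b\D$. If $f,h\in L^2(\D)$ and $f$ vanishes on
$X_j$, then
\[|\langle V^*\widehat TVf,h\rangle|
=\Big|\int_G\langle T(\chi_sf),\chi_sh\rangle\,ds\Big|
\leq\sup_{E_s\not\subset X_j}\|1_{E_s}T1_{E_s}\|\,\|f\|\,\|h\|.\]
The operator $T1_{X_j}=TP1_{X_j}$ is compact, so
$\|T\|_e\leq\|T1_{\D\setminus X_j}\|$. Hence there are $s_j\in G$ and
$z_j\in E_{s_j}\setminus X_j$ with
\begin{equation}\label{EqLocal}
\|1_{E_{s_j}}T1_{E_{s_j}}\|\geq\|T\|_e-2\delta.
\end{equation}
By Lemma \ref{LemModels}(a) we may pass to a subsequence for which the $z_j$
are the base points of a model $(D,\pi)$. Any such model will do. After passing
to a further subsequence, $T_j=U_jTU_j^*$ converges in the weak operator
topology to a limit operator $S$.

We claim that, for large $j$, the sets $\tau_j^{-1}(E_{s_j})$ lie in a fixed
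compact subset of $D$. Let $\Sigma$ be the support of $\eta$. If
$z\in E_{s_j}$, then $\gamma_{z_j}^{-1}\gamma_z$ lies in the compact set
$\Sigma\Sigma^{-1}\subset G$. The linear maps $\tau_j^{-1}\gamma_{z_j}$ and
their inverses are bounded by Lemma \ref{LemProj}(a). So the affine maps
$\tau_j^{-1}\gamma_z$ and their inverses are bounded, uniformly in $j$ and
$z\in E_{s_j}$. They send $0$ to $u=\tau_j^{-1}(z)$, and by Lemma
\ref{LemMetric}(a) they send $B(0,1/C_0)$ into $D_j$. Hence there are $r,R>0$,
independent of $j$ and $z$, with $\|u\|\leq R$ and $B(u,r)\subset D_j$. Fix
$t>1$ with $(t^2-1)R<r$. For large $j$,
\[t^2u\in D_j\cap\overline{B(0,t^2R)}\subset tD.\]
So $u$ lies in the compact set
$E=t^{-1}\overline D\cap\overline{B(0,R)}\subset D$, as claimed.

By \eqref{EqLocal} we now have $\|1_ET_j1_E\|\geq\|T\|_e-2\delta$ for large
$j$. On the other hand, $1_ET_j1_E=(P_j1_E)^*T_j(P_j1_E)$. Here $T_j\to S$
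weakly, and $P_j1_E$ converges in norm to the compact operator $P_D1_E$. Hence
$1_ET_j1_E\to1_ES1_E$ in norm, and $\|S\|\geq\|T\|_e-2\delta$. This proves the
formula for $\|T\|_e$.

Suppose that $\wt T(z)\to0$ as $z\to b\D$. Since $\pi(D)\subset b\D$,
\eqref{EqLimit} shows that every limit operator $S$ has $\wt S=0$ on $D$. The
function $\langle SK_D(\cdot,u'),K_D(\cdot,u)\rangle$ is holomorphic in
$(u,\overline{u'})$ and vanishes for $u=u'$, so it vanishes identically. Thus
$S=0$, and $T$ is compact. Conversely, every sequence tending to $b\D$ has a
subsequence along which $\wt T$ converges to $\wt S(0)$ for some limit operator
$S$. Therefore
\begin{equation}\label{EqLower}
\limsup_{z\to b\D}|\wt T(z)|\leq\|T\|_e.
\end{equation}
In particular $\wt T$ vanishes at the boundary when $T$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorEss}]
Suppose that there are no discs in $b\D$. Then $\pi$ is constant in every
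model. By Lemma \ref{LemModels}(d), each limit operator $S$ of
$T\in\mathscr{T}(\Dc)$ is a scalar operator on $A^2(D)$. So
$\|S\|=|\wt S(0)|\leq\limsup_{z\to b\D}|\wt T(z)|$. The equality in (a) now
follows from Theorem \ref{ThmEss} and \eqref{EqLower}.

If there is a disc, then by Lemma \ref{LemModels}(b) some model has a
non-constant component $\pi_l$. The corresponding limit operator $S$ of
$T_{z_l}^*T_{z_l}-T_{z_l}T_{z_l}^*$ satisfies
\[\wt S(0)=\|\pi_lk_0\|^2-|\pi_l(0)|^2=\|(\pi_l-\pi_l(0))k_0\|^2>0.\]
So the image of $\mathscr{T}(\Dc)$ in the Calkin algebra is a non-commutative
$C^*$-algebra. By a theorem of Kaplansky \cite[2.12.21]{D}, every such algebra
contains an element $x\neq0$ with $x^2=0$. Let $T\in\mathscr{T}(\Dc)$ represent
$x$. For $|c|=1$ we have $(cx+\overline cx^*)^2=xx^*+x^*x$, and the two
positive summands have product zero. Hence $\|cT+\overline cT^*\|_e=\|T\|_e$.
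Applying \eqref{EqLower} to these operators gives
$\limsup_{z\to b\D}|\wt T(z)|\leq\|T\|_e/2<\|T\|_e$. This proves (a).

In the proof of Theorem \ref{ThmEss} we were free to use any model whose base
points form a subsequence of $\{z_j\}$. Under (i) we may therefore restrict the
supremum to the models constructed in the proof of (i)$\Rightarrow$(iii), and
such models exist at every boundary point. So (b) follows from
\eqref{EqTensor}.
\end{proof}

\section{Examples}\label{SecExamples}

Fix a smooth function $\theta$ on $\mathbb{R}$ with $\theta=0$ on
$(-\infty,1]$, $\theta''>0$ on $(1,\infty)$, and $\theta(2)\geq2$. The function
$\theta(\|z\|^2)$ is convex. By Jensen's inequality its mean over the circle
$\{q+e^{it}v\}$ is at least $\theta(\|q\|^2+\|v\|^2)$. So it is not affine on
any disc $q+\DD v$ with $\|q\|\geq1$ and $v\neq0$. We will also use the fact
that two convex functions with a constant sum are both affine.

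The first example answers the question in \cite{T}.

\begin{example}
The domain $\D=\{z\in\C^2:\theta(|z_1|^2)+|z_2|^2<1\}$ is smooth, bounded and
convex. On an affine disc in $b\D$ both summands are affine. So $z_2$ is
constant on the disc, and $|z_1|<1$ at its center. Hence the union of the discs
in $b\D$ is
\[\DD\times b\DD=b\D\cap\{|z_1|<1\}.\]
This set is open in $b\D$, so $\D$ is BC-regular by Theorem \ref{ThmChar}. Its
$\dbar$-Neumann operator on $(0,1)$-forms is not compact, because on a bounded
convex domain compactness is equivalent to the absence of discs in the boundary
\cite[Theorem 1.1]{FS}.
\end{example}

\begin{example}
Cartan domains are convex, and they satisfy (iii) by \cite{AE}. So they are
BC-regular by Theorem \ref{ThmMain}. Consider the Cartan domain in $\C^3$ of
symmetric $2\times2$ matrices of operator norm less than $1$. At
$p=\operatorname{diag}(1,0)$ the space $L_p$ is spanned by
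$\operatorname{diag}(0,1)$. Conjugation by a small real rotation moves $p$ to a
nearby boundary point $q$ and moves $L_p$ to a different line $L_q$. Thus (ii)
does not imply (i) in $\C^3$.
\end{example}

\begin{example}\label{ExCone}
We construct a smooth bounded convex domain in $\C^3$ that satisfies (iv) and
is not BC-regular. The discs in its boundary even form a real analytic
foliation of an open subset of the boundary.

Write $x_k=\re z_k$ and $t=2+x_1$. Put
\[\rho_0(z)=\frac{x_2^4}{t^3}-x_3,\qquad
\D=\{z\in\C^3:\|z\|^2<3,\ \rho_0(z)+\theta(\|z\|^2)<0\}.\]
The real Hessian of $\rho_0$ is $12x_2^2t^{-5}(t\,dx_2-x_2\,dt)^2$. So $\rho_0$
is convex for $t>0$, and it is affine on a segment only if $x_2/t$ is constant
there. The defining function of $\D$ is convex, negative at $(0,0,1/2)$, and
positive for $2\leq\|z\|^2<3$. Hence $\D$ is a smooth bounded convex domain.

If $q\in b\D$ and $\|q\|\geq1$, then $L_q=\{0\}$ by the remarks on $\theta$. If
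$\|q\|<1$, then near $q$ the boundary is the tube $\{\rho_0=0\}$. Since
$\rho_0$ is homogeneous of degree one in $(t,x_2,x_3)$, the description of its
affine segments gives $L_q=\C\cdot(t,x_2,x_3)$. So $d$ is the indicator
function of $b\D\cap B(0,1)$, and (iv) holds.

Let $\tau_j(z)=(z_1,z_2/j,z_3/j^4)$ and $\pi(z)=(z_1,0,0)$. Then
$\rho_0\circ\tau_j=j^{-4}\rho_0$. The function $j^4\theta(\|\tau_j(z)\|^2)$
tends locally uniformly to $0$ on $\{|z_1|<1\}$ and to $\infty$ on
$\{|z_1|>1\}$. Hence
\[\tau_j^{-1}(\D)\to D=\{z\in\C^3:|z_1|<1,\ x_3>x_2^4/t^3\}.\]
The domain $D$ contains no complex line. Once the origin is moved to $(0,0,1)$,
the pair $(D,\pi)$ is a model at $0\in b\D$.

Write points of $D$ as $(z_1,w)$ with $w\in\C^2$, and let $x=(x_2,x_3)=\re w$.
The Fourier transform in $\operatorname{Im}w$ turns the Cauchy--Riemann
equations in $w$ into $\nabla_x\hat f=-\xi\hat f$, where $\xi=(\xi_2,\xi_3)$.
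With Plancherel's theorem this gives the usual Paley--Wiener description of
$A^2(D)$. Its elements are the functions
\[f(z_1,w)=\frac1{2\pi}\int_{\xi_3>0}f_\xi(z_1)e^{-\xi\cdot w}\,d\xi,\qquad
\|f\|^2=\int_{\xi_3>0}\int_\DD|f_\xi|^2\omega_\xi\,dV\,d\xi<\infty,\]
where each $f_\xi$ is holomorphic on $\DD$ and
\[\omega_\xi(z_1)=\int_{x_3>x_2^4/t^3}e^{-2\xi\cdot x}\,dx
=(2\xi_3)^{-5/4}\,t^{3/4}\,W(\sigma t^{3/4}).\]
Here $\sigma=2\xi_2(2\xi_3)^{-1/4}$ and
$W(y)=\int_{\mathbb{R}}e^{ys-s^4}\,ds$. Let $K_\xi$ be the reproducing kernel
of $A^2(\DD,\omega_\xi)$, and consider the probability measures
\[d\nu_\xi=\frac{|K_\xi(\cdot,0)|^2}{K_\xi(0,0)}\,\omega_\xi\,dV.\]
For real $x$ with $(0,x)\in D$, the Bergman kernel of $D$ at $(0,x)$
corresponds to $f_\xi=(2\pi)^{-1}e^{-\xi\cdot x}K_\xi(\cdot,0)$.

Suppose that $\D$ satisfies (iii), and let $\phi$ be a continuous function of
$z_1$ alone. By \eqref{EqPull}, the Berezin transform of $\phi$ on $D$ equals
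the boundary value $c=\wt\phi(0)$ at all of the points $(0,x)$. That is,
\[\int_{\xi_3>0}\Big(\int_\DD\phi\,d\nu_\xi-c\Big)K_\xi(0,0)\,
e^{-2\xi\cdot x}\,d\xi=0\]
for all $x$ in a non-empty open subset of $\mathbb{R}^2$, with absolute
convergence. By uniqueness for the Laplace transform, $\int\phi\,d\nu_\xi=c$
for almost every $\xi$. Using a countable family of functions $\phi$ that is
dense in $C(\overline\DD)$, we conclude that $\nu_\xi$ is the same measure for
almost every $\xi$.

Near $z_1=0$, the Laplacian of the logarithm of the density of $\nu_\xi$ is
$\partial_t^2\log\omega_\xi$. The formula for $\omega_\xi$ shows that this
expression is real analytic in $t>0$ and continuous in $\xi$. So it is
independent of $\xi$ for all $t>0$. Comparing $\sigma=1$ with $\sigma=0$, we
find that $\log W(t^{3/4})$ is affine in $t$. In other words,
$\log W(y)=a+by^{4/3}$ for $y>0$. But $\log W$ is smooth at $0$, which forces
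$b=0$, while $W''>0$. This contradiction shows that (iii) fails, so $\D$ is not
BC-regular.
\end{example}

\begin{thebibliography}{WYZ}

\bibitem[AE]{AE} J. Arazy and M. Engli\v{s}, \emph{Iterates and the boundary
behavior of the Berezin transform}, Ann. Inst. Fourier (Grenoble) \textbf{51}
(2001), 1101--1133.

\bibitem[AZ]{AZ} S. Axler and D. Zheng, \emph{Compact operators via the Berezin
transform}, Indiana Univ. Math. J. \textbf{47} (1998), 387--400.

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe, and A. Valette, \emph{Kazhdan's
property (T)}, Cambridge University Press, 2008.

\bibitem[B]{B} Z. B\l ocki, \emph{A note on the H\"ormander,
Donnelly--Fefferman, and Berndtsson $L^2$-estimates for the $\dbar$-operator},
Ann. Polon. Math. \textbf{84} (2004), 87--91.

\bibitem[\v{C}\c{S}]{CS} \v{Z}. \v{C}u\v{c}kovi\'c and S. \c{S}ahuto\u{g}lu,
\emph{Berezin regularity of domains in $\C^n$ and the essential norms of
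Toeplitz operators}, Trans. Amer. Math. Soc. \textbf{374} (2021);
arXiv:1909.09221.

\bibitem[D]{D} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem[D\c{S}]{DS} N. Do\u{g}an and S. \c{S}ahuto\u{g}lu, \emph{Compactness
of Hankel and Toeplitz operators on convex Reinhardt domains in $\C^2$},
arXiv:2501.02339.

\bibitem[DF]{DF} H. Donnelly and C. Fefferman, \emph{$L^2$-cohomology and index
theorem for the Bergman metric}, Ann. of Math. (2) \textbf{118} (1983),
593--618.

\bibitem[E]{E} M. Engli\v{s}, \emph{Compact Toeplitz operators via the Berezin
transform on bounded symmetric domains}, Integral Equations Operator Theory
\textbf{33} (1999), 426--455.

\bibitem[F]{F} S. Frankel, \emph{Applications of affine geometry to geometric
function theory in several complex variables. I}, Proc. Sympos. Pure Math.
\textbf{52}, Part 2, Amer. Math. Soc., 1991, 183--208.

\bibitem[FS]{FS} S. Fu and E. J. Straube, \emph{Compactness of the
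$\dbar$-Neumann problem on convex domains}, J. Funct. Anal. \textbf{159}
(1998), 629--641.

\bibitem[G\c{S}]{GS} N. G. G\"o\u{g}\"u\c{s} and S. \c{S}ahuto\u{g}lu,
\emph{On convergence of the Berezin transforms}, arXiv:2001.09448.

\bibitem[H]{H} R. Hagger, \emph{Limit operators, compactness and essential
spectra on bounded symmetric domains}, arXiv:1801.08442.

\bibitem[HS]{HS} R. Hagger and C. Seifert, \emph{Limit operators techniques on
general metric measure spaces of bounded geometry}, J. Math. Anal. Appl.
\textbf{489} (2020).

\bibitem[MW]{MW} M. Mitkovski and B. D. Wick, \emph{The essential norm of
operators on $A^p(\DD^n)$}, arXiv:1208.5819.

\bibitem[NP]{NP} N. Nikolov and P. Pflug, \emph{Estimates for the Bergman
kernel and metric of convex domains in $\C^n$}, Ann. Polon. Math. \textbf{81}
(2003), 73--78.

\bibitem[Pr]{BIG} \emph{Toeplitz operators on Bergman spaces of bounded domains
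with bounded intrinsic geometry}, preprint, arXiv:2612.14332.

\bibitem[\c{S}S]{SS} S. \c{S}ahuto\u{g}lu and E. J. Straube, \emph{Analytic
discs, plurisubharmonic hulls, and non-compactness of the $\dbar$-Neumann
operator}, Math. Ann. \textbf{334} (2006), 809--820.

\bibitem[\v{S}W]{SW} J. \v{S}pakula and R. Willett, \emph{A metric approach to
limit operators}, Trans. Amer. Math. Soc. \textbf{369} (2017), 263--308.

\bibitem[S]{S} D. Su\'arez, \emph{The essential norm of operators in the
Toeplitz algebra on $A^p(\mathbb{B}_n)$}, Indiana Univ. Math. J. \textbf{56}
(2007), 2185--2232.

\bibitem[TW]{TW} E. Thorp and R. Whitley, \emph{The strong maximum modulus
theorem for analytic functions into a Banach space}, Proc. Amer. Math. Soc.
\textbf{18} (1967), 640--646.

\bibitem[T]{T} A. Tikaradze, \emph{On regularity of the Berezin transform on
smooth pseudoconvex domains}, arXiv:2007.12992.

\bibitem[WYZ]{WYZ} Q. Wang, Y. Yuan, and X. Zhang, \emph{Analytic discs and
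compactness of the $\dbar$-Neumann operator}, arXiv:2609.01561.

\bibitem[WX]{WX} Y. Wang and J. Xia, \emph{Essential commutants on strongly
pseudo-convex domains}, J. Funct. Anal. \textbf{280} (2021).

\bibitem[Z]{Z} A. Zimmer, \emph{Compactness of the $\dbar$-Neumann problem on
domains with bounded intrinsic geometry}, J. Funct. Anal. \textbf{281} (2021).

\end{thebibliography}
\end{document}
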